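\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arccosh}{arccosh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
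\newtheorem{example}[theorem]{Example}
\newtheorem{qn}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Numerical ranges of semi-hyponormal operators]{Numerical ranges of
semi-hyponormal operators, and the convexoid problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Semi-hyponormal operator, $p$-hyponormal operator, numerical
range, convexoid operator, Loewner order, polar symbols, Toeplitz
operator}

\subjclass[2020]{47B20, 47A12 (primary); 47A63, 47B35 (secondary)}

\begin{abstract}
A Hilbert space operator $T$ is $p$-hyponormal if $(T^*T)^p \geq
(TT^*)^p$, and semi-hyponormal if this holds for $p=1/2$. It has been
known since 1965 that hyponormal operators ($p=1$) are convexoid: the
closed numerical range is the convex hull of the spectrum. We show that
this fails for every $p<1$. This answers, in the negative, three
questions on semi-hyponormal operators listed by Ch\=o--Huruya--Kim--Lee
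(2000).

We then find the correct statements.
(a)~For every compact set $K$, we determine the largest possible closed
numerical range of a semi-hyponormal operator with spectrum $K$. A
half-plane $\Re \zeta \leq h$ containing $K$ contains all these numerical
ranges if and only if
\[
\iint_{re^{i\theta} \in K} \frac{dr \, d\theta}{h - r\cos\theta} \leq
2\pi^2 .
\]
(b)~For $1/2<p<1$, if the spectrum lies in a sector of half-angle $\omega
\leq \pi - \pi/(2p)$, then the numerical range lies in the sector of
half-angle $\omega'$, where $\sin \omega' = \sin\omega / \sin(\pi/(2p))$.
Both bounds are best possible.
(c)~Every non-normal hyponormal operator with spectrum in the right
half-plane gives rise to counterexamples for all small $p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

This paper has two aims:
(a)~to decide whether the classical link between the spectrum and the
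numerical range of a hyponormal operator survives when $T^*T \geq TT^*$
is weakened by taking roots; and, since it does not,
(b)~to find the sharp results that take its place. We describe the
background first, and state our results as they arise.

\subsection{Hyponormal operators, and three questions}

All Hilbert spaces $\cH$ are complex and separable, with inner products
linear in the first argument. Operators are bounded unless stated
otherwise. We write $\Re T := (T+T^*)/2$, $\Im T := (T-T^*)/2i$, and $|T|
:= (T^*T)^{1/2}$.

\begin{defn}
The \textit{numerical range} of $T$ is the convex set $W(T) := \{
\ip{Tf,f} : \|f\|=1 \}$. The operator $T$ is \textit{convexoid} if
$\overline{W(T)} = \conv \sigma(T)$. Given $p>0$, it is
\textit{$p$-hyponormal} if $|T|^{2p} \geq |T^*|^{2p}$. The cases $p=1$
and $p=1/2$ are called \textit{hyponormal} and \textit{semi-hyponormal}.
\end{defn}

By the Loewner--Heinz inequality, these classes grow as $p$ decreases.

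Berberian conjectured that hyponormal operators are convexoid. This was
proved in 1965 by Putnam~\cite{Putnam}, Sait\^o--Yoshino~\cite{SY}, and
Stampfli~\cite{Stampfli}. Hyponormal operators share two related
properties with normal ones: the spectrum of $\Re T$ is the projection of
$\sigma(T)$ to the real axis~\cite{Putnam}, and the norm of the resolvent
is the reciprocal of the distance to the spectrum~\cite{Stampfli}.

Semi-hyponormal operators were introduced by Xia around 1980. He built a
spectral theory for them, with the polar decomposition in place of the
Cartesian one~\cite{Xia81,Xia83}. The range $0<p<1$ was taken up by
Aluthge~\cite{Aluthge}. Much of the hyponormal theory extends to these
classes; for instance, Putnam's area inequality does so for every
$p$~\cite{Xia83,CI}. However, the standard proofs of the three properties
above apply hyponormality to the translates $T - \lambda$, and
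semi-hyponormality is not translation invariant. Ch\=o, Huruya, Kim, and
Lee list the resulting problems as follows.

\begin{qn}[\cite{CHKL}]\label{Q}
Let $T$ be semi-hyponormal.
\begin{enumerate}
\item Is $\sigma(\Re T) = \Re \sigma(T)$?
\item Is $T$ convexoid?
\item Is $\| (T-\lambda)^{-1} \| \leq 1/\dist(\lambda,\sigma(T))$ for all
$\lambda \notin \sigma(T)$?
\end{enumerate}
\end{qn}

Ten years later, Ch\=o made the second question the title of the
note~\cite{Cho}. As he recalls there, an example of Ando shows that
quasihyponormal (and hence paranormal) operators need not be convexoid,
while the semi-hyponormal case was undecided. To our knowledge all three
questions have remained open. Our first result answers them, for every
exponent at once.

\begin{utheorem}\label{TA}
For every $0<p<1$, there is a $p$-hyponormal operator $T$ whose spectrum
lies in the open right half-plane, and whose numerical range contains a
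neighborhood of $0$. Consequently, each of the three properties in
Question~\ref{Q} holds for all $p$-hyponormal operators if and only if $p
\geq 1$.
\end{utheorem}

\subsection{The exact replacement for the convex hull}

Theorem~\ref{TA} leads to a finer problem: given the spectrum of a
semi-hyponormal operator, how large can its numerical range be? We solve
this completely. Write $\nu$ for the measure $dr\,d\theta$ on the plane,
that is, area measure divided by $|\zeta|$.

\begin{defn}
Let $K \subset \C$ be compact and nonempty. If the half-plane $\Pi = \{
\zeta : \Re(e^{-i\varphi}\zeta) \leq h \}$ contains $K$, put
\[
I_K(\varphi,h) := \int_K \frac{d\nu(\zeta)}{h - \Re(e^{-i\varphi}\zeta)}
\in [0,\infty].
\]
Call such a $\Pi$ \textit{admissible} if $I_K(\varphi,h) \leq 2\pi^2$.
The \textbf{semi-hyponormal hull} $\widehat{K}$ is the intersection of
all admissible half-planes.
\end{defn}

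\begin{utheorem}\label{TB}
Let $K \subset \C$ be compact and nonempty.
\begin{enumerate}
\item If $T$ is semi-hyponormal and $\sigma(T) \subseteq K$, then $W(T)
\subseteq \widehat{K}$.

\item There is a semi-hyponormal operator $T_K$, with $|T_K| - |T_K^*|$
of rank at most one, such that $\sigma(T_K) = K$ and $\overline{W(T_K)} =
\widehat{K}$. In fact, every closed half-plane containing $W(T_K)$ is
admissible.
\end{enumerate}
\end{utheorem}

The first part has no hypothesis on the rank of $|T|-|T^*|$, and neither
part requires any regularity of $K$. We record two consequences.

\begin{corollary}\label{Cmain}
\hfill
\begin{enumerate}
\item All semi-hyponormal operators with spectrum $K$ are convexoid if
and only if every supporting half-plane of $K$ is admissible. This fails
for every convex polygon with nonempty interior. It holds for every
closed disc of radius $\rho$ whose distance from $0$ is at least
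$\rho/\pi$.

\item For every semi-hyponormal $T$ and every $\zeta \in W(T)$,
\[
\dist(\zeta, \conv\sigma(T)) \leq \frac{1}{2\pi^2} \,
\nu(\sigma(T)).
\]
The constant $1/(2\pi^2)$ is best possible.
\end{enumerate}
\end{corollary}

Let $P$ be the orthogonal projection of $L^2(\T)$ onto the Hardy space
$H^2$. We write $z = e^{i\theta}$ and $c = \cos\theta$, and identify
bounded functions with their multiplication operators.

\begin{example}\label{Ehalf}
Let $T$ be the compression of $zP$ to the functions supported on the left
half of $\T$. Then $T$ is semi-hyponormal, and its spectrum is the left
half of the closed unit disc. Nevertheless,
\[
\max \sigma(\Re T) = \sech(\pi\sqrt{7}/2) = 0.0313\ldots > 0.
\]
See Section~\ref{Sappl} for the computation.
\end{example}

\subsection{Other exponents: a sharp result for sectors}

For $1/2<p<1$, Theorem~\ref{TB}(1) still applies, but one expects a bound
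that improves to the convex hull as $p \to 1$. We obtain the optimal such
bound for the sectors
\[
\Sigma_\omega := \{ re^{i\theta} : r \geq 0, \ |\theta| \leq \omega \}.
\]

\begin{utheorem}\label{TC}
Let $1/2<p<1$ and $0 < \omega < \pi/2$, and put $\psi := \pi - \pi/(2p)
\in (0,\pi/2)$.
\begin{enumerate}
\item Suppose $\omega \leq \psi$, and define $\omega' \in (\omega,\pi/2]$
by
\[
\sin \omega' = \frac{\sin\omega}{\sin\psi}.
\]
If $T$ is $p$-hyponormal and $\sigma(T) \subseteq \Sigma_\omega$, then
$W(T) \subseteq \Sigma_{\omega'}$.

\item The angle $\omega'$ in the first part cannot be decreased.

\item If $\omega > \psi$, there is an invertible $p$-hyponormal $T$ with
$\sigma(T) \subseteq \Sigma_\omega$ and with $0$ in the interior of
$W(T)$.
\end{enumerate}
\end{utheorem}

\begin{remark}\label{Rsmall}
Since $\psi \to 0$ as $p \downarrow 1/2$, the conclusion of part~(3)
holds for \textit{every} $\omega>0$ when $p \leq 1/2$. Thus there are two
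thresholds. Convexoidity is lost as soon as $p<1$, and all angular
control is lost exactly when $p \leq 1/2$.
\end{remark}

\subsection{Counterexamples from arbitrary hyponormal operators}

If $S = V|S|$ is the polar decomposition of a hyponormal operator, then
$V|S|^{1/p}$ is $p$-hyponormal. Our last result shows that this
construction supplies many counterexamples.

\begin{utheorem}\label{TD}
Let $S = V|S|$ be hyponormal, with spectrum in the closed right
half-plane. If $V|S|^{1/p}$ is convexoid along some sequence $p
\downarrow 0$, then $S$ is normal.
\end{utheorem}

We close with the sources of our tools. Theorem~\ref{TB} uses Xia's polar
symbols and his description of the spectrum, along with the exponential
representation of Herglotz functions~\cite{AD}. The operator $T_K$ is an
instance of the singular integral models of Pincus and Xia;
see~\cite{Xia83}. The new ingredient is a sharp weighted inequality for
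$P$, Proposition~\ref{Pweight}, and the constant $2\pi^2$ comes from
there. The examples in Theorem~\ref{TC} are a unitary form of the
positive commutators $i[f(D),g(q)]$ studied by Kato~\cite{Kato}.
Theorem~\ref{TD} belongs with the commutation criteria of
Uchiyama~\cite{Uchiyama}, Ricker--V\"ath~\cite{RV}, and
Damase--Khare~\cite{DK}. Its proof uses a technique from
\cite[Sections~3 and~8]{DK}: one applies Cauchy--Schwarz, for a positive
form involving a high power of an operator, to vectors from separated
spectral subspaces.

\subsection*{Organization}

Section~\ref{Ssymbols} recalls the polar symbols. Section~\ref{Sweight}
proves the weighted inequality, and Section~\ref{Shull} deduces
Theorem~\ref{TB} and its consequences. Section~\ref{Ssector} proves
Theorems~\ref{TC} and~\ref{TA}, and Section~\ref{Srigid} proves
Theorem~\ref{TD}. These last two sections are independent of
Sections~\ref{Sweight} and~\ref{Shull}. Appendix~\ref{App} collects some
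standard facts and routine verifications.

\section{Polar symbols}\label{Ssymbols}

Call $(U,R)$ a \textit{monotone pair} if $U$ is unitary, $R \geq 0$, and
$URU^* \leq R$. If $T = UR^a$ with $a = 1/(2p)$, then $|T| = R^a$ and
$|T^*| = UR^aU^*$, so $T$ is $p$-hyponormal. The following standard
converse is proved in Appendix~\ref{App}.

\begin{lemma}\label{Lunitary}
If $T$ is $p$-hyponormal, there is a monotone pair $(U,R)$ such that
$UR^{1/(2p)}$ equals $T$ if $T$ is invertible, and equals $T \oplus 0$
otherwise. In particular, $UR^{1/(2p)}$ has spectrum $\sigma(T)$, and its
numerical range contains $W(T)$.
\end{lemma}

For a monotone pair, the bounded sequence $U^n R U^{-n}$ is decreasing in
$n \in \mathbb{Z}$. Hence we have strong limits
\[
R_0 := \lim_{n \to +\infty} U^n R U^{-n}, \qquad
R_1 := \lim_{n \to -\infty} U^n R U^{-n}.
\]
They commute with $U$, and $0 \leq R_0 \leq R \leq R_1$. Put $R_k :=
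(1-k)R_0 + kR_1$ for $0 \leq k \leq 1$. The normal operators $UR_k$ are
the \textit{general polar symbols} of $UR$.

\begin{theorem}[Xia {\cite{Xia81}, \cite[Chapter~IV]{Xia83}}]\label{Txia}
For every monotone pair $(U,R)$,
\[
\sigma(UR) = \bigcup_{0 \leq k \leq 1} \sigma(UR_k).
\]
\end{theorem}

Below, $E_N$ denotes the spectral measure of a normal operator $N$.

\begin{corollary}\label{Carc}
Suppose $p \geq 1/2$ and $\sigma(T) \subseteq \Sigma_\omega$ in
Lemma~\ref{Lunitary}. Then after changing $U$ on a subspace of $\ker R$
that reduces $U$, we may assume $\sigma(U) \subseteq \{ e^{i\theta} :
|\theta| \leq \omega \}$.
\end{corollary}

\begin{proof}
Let $B := R^{1/(2p)}$. By Loewner--Heinz, $(U,B)$ is a monotone pair, so
$\sigma(UB_1) \subseteq \Sigma_\omega$ by Theorem~\ref{Txia}. Let $E :=
E_U(\{ e^{i\theta} : \omega < |\theta| \leq \pi \})$. The spectral
theorem for the commuting pair $(U,B_1)$ gives $B_1E = 0$. As $0 \leq B
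\leq B_1$, we get $RE=0$. Now replace $U$ by the identity on $\ran E$.
\end{proof}

\section{A sharp weighted inequality for the Riesz
projection}\label{Sweight}

The goal of this section is the following result, which underlies both
parts of Theorem~\ref{TB}.

\begin{prop}\label{Pweight}
Let $0 \leq \ell \in L^\infty(\T)$, and define
\begin{equation}\label{Ew}
w_\ell(\theta) := \int_0^{\ell(\theta)} e^{-t\cos\theta}\,dt, \qquad
A_\ell := w_\ell^{1/2} \, PcP \, w_\ell^{1/2}.
\end{equation}
Then $A_\ell \leq 1$ if and only if $\int_0^{2\pi} \ell \, d\theta \leq
2\pi^2$.
\end{prop}

\begin{proof}
We write $w = w_\ell$ and $\int \ell = \int_0^{2\pi} \ell\,d\theta$. Note
that $1 - wc = e^{-\ell c}$. In Steps~1--3, we assume that $\ell$
vanishes in a neighborhood of the points $z = \pm i$.\medskip

\noindent \textbf{Step 1:} \textit{(An outer function.)}
For $|\zeta|<1$, put
\[
O(\zeta) := \exp \left( -\frac{1}{4\pi} \int_0^{2\pi}
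\frac{e^{i\theta}+\zeta}{e^{i\theta}-\zeta} \, \ell(\theta) \cos\theta \,
d\theta \right).
\]
Then $O$ and $1/O$ lie in $H^\infty$, and $|O|^2 = 1-wc$ a.e.\ on $\T$.
Moreover, $O$ extends analytically near $\pm i$, with $|O(\pm i)| = 1$.
Since
\[
\frac{z+i}{z-i} - \frac{z-i}{z+i} = \frac{2i}{\cos\theta},
\]
we obtain
\begin{equation}\label{Ephase}
\frac{O(i)}{O(-i)} = \exp \left( -\frac{i}{2\pi} \int \ell \right).
\end{equation}

\noindent \textbf{Step 2:} We claim that
\begin{equation}\label{Eclaim}
1 \in \sigma(A_\ell) \quad \Longleftrightarrow \quad O(i) = -O(-i).
\end{equation}
Let $\mathsf{T}_b$ denote the Toeplitz operator on $H^2$ with symbol $b$.
As $XY$ and $YX$ have the same nonzero spectrum, $1 \in \sigma(A_\ell)$
if and only if $1 \in \sigma(\mathsf{T}_w \mathsf{T}_c)$. For $g \in H^2$
we have
\begin{equation}\label{ETc}
\mathsf{T}_c g = cg - \tfrac12 g(0) \bar{z}.
\end{equation}
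Thus $1 - \mathsf{T}_w\mathsf{T}_c$ differs from the invertible operator
$\mathsf{T}_{|O|^2}$ by an operator of rank at most one. It is therefore
non-invertible exactly when it has a nonzero kernel.

Given $g \in H^2$, put $f := \mathsf{T}_c g$ and $k := g - wf$. Then $g$
lies in this kernel if and only if $k \perp H^2$. Also,
by~\eqref{ETc} and $wc = 1 - |O|^2$,
\begin{equation}\label{Eck}
ck = |O|^2 f + \tfrac12 g(0)\bar{z}.
\end{equation}

Suppose first that $g \neq 0$ and $k \perp H^2$. Then $ck \in
\overline{H^2}$, the space of complex conjugates of $H^2$-functions.
By~\eqref{Eck},
\[
Of = \big( ck - \tfrac12 g(0)\bar{z} \big) / \overline{O} \ \in \ H^2
\cap \overline{H^2},
\]
so $Of$ is a constant $\gamma$. Now~\eqref{ETc} reads
\[
(1+z^2) g = 2\gamma z / O + g(0).
\]
The right side is analytic near $\pm i$, and it must vanish at both
points because $g \in L^2$. If $\gamma = 0$, this forces $g(0)=0$ and
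then $g=0$. So $\gamma \neq 0$, and subtracting the two equations gives
$O(i) = -O(-i)$.

Conversely, suppose $O(i) = -O(-i)$. Define
\[
b := \frac{-2i}{O(i)}, \qquad g := \frac{2z/O + b}{1+z^2}.
\]
The numerator of $g$ vanishes at $\pm i$, so $g \in H^\infty$. Moreover
$g(0) = b \neq 0$, and $f = 1/O$ by~\eqref{ETc}. Then~\eqref{Eck} gives
\[
\overline{k} = \frac{z \, (2O + \overline{b} z)}{1+z^2}.
\]
Here $\overline{b} = 2i\,O(i)$, so this numerator also vanishes at $\pm
i$. Hence $\overline{k} \in zH^\infty$, and $k \perp H^2$. This
proves~\eqref{Eclaim}.\medskip

\noindent \textbf{Step 3:} \textit{(Scaling.)}
Apply \eqref{Ephase} and~\eqref{Eclaim} to $s\ell$ for $s \in [0,1]$. We
find that $1 \in \sigma(A_{s\ell})$ exactly when $s \int \ell$ is an odd
multiple of $2\pi^2$.

If $\int \ell < 2\pi^2$, the continuous function $s \mapsto \max
\sigma(A_{s\ell})$ starts at $0$ and never equals $1$. Hence $A_\ell \leq
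1$.

If $\int \ell > 2\pi^2$, take $s := 2\pi^2 / \int\ell < 1$, so that $1
\in \sigma(A_{s\ell})$. By~\eqref{Ew},
\[
w_{s\ell} \leq \kappa\, w_\ell, \qquad \text{where } \ \kappa := 1 -
(1-s)e^{-2\|\ell\|_\infty} < 1.
\]
So $A_{s\ell} = \eta A_\ell \eta$ for a function $\eta$ with $0 \leq \eta
\leq \sqrt{\kappa}$. If $A_\ell \leq 1$, we would get $A_{s\ell} \leq
\kappa$, a contradiction.\medskip

\noindent \textbf{Step 4:} \textit{(General $\ell$.)}
Let $\ell_n := (1 - \frac1n) \, \ell \cdot \mathbf{1}_{\{|c| > 1/n\}}$.
These functions increase to $\ell$ a.e. Hence $A_{\ell_n} \to A_\ell$
strongly, and $A_{\ell_n} = \eta_n A_\ell \eta_n$ with $0 \leq \eta_n
\leq 1$. Thus $A_\ell \leq 1$ if and only if $A_{\ell_n} \leq 1$ for all
$n$. If $\int \ell \leq 2\pi^2$, then $\int \ell_n < 2\pi^2$ for all $n$.
If $\int \ell > 2\pi^2$, then $\int \ell_n > 2\pi^2$ for some $n$. In
both cases Step~3 finishes the proof.
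\end{proof}

\section{The numerical range of a semi-hyponormal operator}\label{Shull}

\subsection{Proof of Theorem~\ref{TB}(1)}

We begin with a lemma that turns information on the spectra of the
symbols into a bound by a weight of the form~\eqref{Ew}.

\begin{lemma}\label{Lfiber}
Let $A = A^*$ act on $\cH_0$, let $V : \cH_0 \to \cH_1$ be bounded, and
let $F \subset \R$ be a compact set containing $\sigma(A + kV^*V)$ for
all $k \in [0,1]$. If $h,x \in \R$ satisfy $h - xr > 0$ for all $r \in
F$, then
\[
V (h - xA)^{-1} V^* \leq \int_0^{\ell} e^{-tx}\,dt, \qquad \text{where }
\ \ell := \int_F \frac{dr}{h-xr}.
\]
\end{lemma}

\begin{proof}
Fix a unit vector $y \in \cH_1$. Let $\mu$ be the spectral measure of $A$
at the vector $V^*y$, and define
\[
\Phi(\lambda) := 1 + \ip{V(A-\lambda)^{-1}V^*y,y} = 1 + \int
\frac{d\mu(r)}{r-\lambda}.
\]
Let $\lambda \in \R \setminus F$. For every $k \in [0,1]$, the operator
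$A - \lambda + kV^*V$ is invertible, and hence so is $1 +
kV(A-\lambda)^{-1}V^*$. Thus the self-adjoint operator
$V(A-\lambda)^{-1}V^*$ has no spectrum in $(-\infty,-1]$, and so
$\Phi(\lambda)>0$.

It follows that the function $\xi$ attached to $\mu$ by
Theorem~\ref{Texp} satisfies $0 \leq \xi \leq \mathbf{1}_F$. Now
Corollary~\ref{Cexp} gives
\[
\ip{V(h-xA)^{-1}V^*y,y} = \int \frac{d\mu(r)}{h-xr} \leq \int_0^\ell
e^{-tx}\,dt. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}(1)]
We must show that each admissible half-plane contains $W(T)$. Multiplying
$T$ and $K$ by $e^{-i\varphi}$, we may take $\varphi = 0$. It is enough
to prove $\Re T \leq h + \varepsilon$ for every $\varepsilon>0$. So we
may replace $h$ by $h+\varepsilon$, and assume
\[
\max_{\zeta \in K} \Re \zeta < h, \qquad I_K(0,h) < 2\pi^2.
\]
By Lemma~\ref{Lunitary}, we may also assume that $T = UR$ for a monotone
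pair on $\cH$.\medskip

\noindent \textbf{Step 1:} \textit{(The real part in Xia's model.)}
Let $\Delta := R - URU^* \geq 0$, and define $V : \cH \to L^2(\T;\cH)$ by
\[
Vf := \sum_{n \in \mathbb{Z}} \big( \Delta^{1/2} U^{-n} f \big) z^n.
\]
We let $P$ and scalar functions act on $L^2(\T;\cH)$ in the usual way.
Sums of the operators $U^n \Delta U^{-n}$ telescope, so $V$ is bounded,
and
\[
V^*V = R_1 - R_0, \qquad V^*PV = R - R_0, \qquad VU = zV.
\]
Since $UV^* = V^*z$ and $zP = PzP$, we get $T = UR_0 + V^* PzP \, V$.
Therefore
\begin{equation}\label{Ereal}
h - \Re T = M - V^* PcP \, V, \qquad \text{where } \ M := h - R_0 \Re U.
\end{equation}
The normal operator $UR_0$ has spectrum in $K$ by Theorem~\ref{Txia}, so
$M$ is positive and invertible.\medskip

\noindent \textbf{Step 2:} \textit{(Cutting the circle.)}
Partition $\T$ into $2^n$ half-open dyadic arcs $J$, and put
\[
F_J := \{ r \geq 0 : re^{i\theta} \in K \text{ for some } e^{i\theta} \in
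\overline{J} \}, \qquad x_J := \max_{e^{i\theta} \in \overline{J}}
\cos\theta.
\]
There is $\delta>0$ such that for all large $n$ and all $J$, we have $h -
x_J r \geq \delta$ on $F_J$. For such $n$ define
\[
\ell_J := \int_{F_J} \frac{dr}{h - x_J r}, \qquad \ell := \sum_J \ell_J
\mathbf{1}_J.
\]
Fix $\theta$, and let $J$ be the arc containing $e^{i\theta}$. As $n \to
\infty$, we have $x_J \to \cos\theta$. Since $K$ is compact, the sets
$F_J$ decrease to
\begin{equation}\label{Eslice}
K_\theta := \{ r \geq 0 : re^{i\theta} \in K \}.
\end{equation}
By dominated convergence, $\int_0^{2\pi} \ell\,d\theta \to I_K(0,h)$. Fix
$n$ so large that $\int_0^{2\pi} \ell\,d\theta < 2\pi^2$.\medskip

\noindent \textbf{Step 3:} We claim that $VM^{-1}V^* \leq w_\ell$.

The subspaces $\cH_J := \ran E_U(J)$ reduce $U$, $M$, and all $R_k$.
Since $VU = zV$, we have $V E_U(J) = \mathbf{1}_J V$. So it suffices to
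prove the claim on each $L^2(J;\cH)$.

If $(e^{i\theta},r)$ is in the joint spectrum of $(U,R_k)$ on $\cH_J$,
then $e^{i\theta} \in \overline{J}$, and $re^{i\theta} \in \sigma(UR_k)
\subseteq K$ by Theorem~\ref{Txia}. Thus the restriction of $R_k = R_0 +
kV^*V$ to $\cH_J$ has spectrum in $F_J$. On $\cH_J$ we also have $M \geq
h - x_J R_0 \geq \delta$. Hence Lemma~\ref{Lfiber} gives, on
$L^2(J;\cH)$,
\[
VM^{-1}V^* \leq V(h - x_JR_0)^{-1}V^* \leq \int_0^{\ell_J} e^{-tx_J}\,dt
\leq w_\ell.
\]
The last inequality holds because $\cos\theta \leq x_J$ on $J$.\medskip

\noindent \textbf{Step 4:}
Put $B := VM^{-1/2}$, so that $BB^* \leq w_\ell$. By Douglas' lemma
(Appendix~\ref{App}), $B = w_\ell^{1/2} C$ for a contraction $C$. Now
Proposition~\ref{Pweight}, tensored with the identity of $\cH$, yields
\[
B^* PcP \, B = C^* A_\ell C \leq 1.
\]
This says that $V^*PcP\,V \leq M$. By~\eqref{Ereal}, $\Re T \leq h$.
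\end{proof}

\subsection{Tightness: proof of Theorem~\ref{TB}(2)}\label{Stight}

We first construct $T_K$, and then study its numerical range.\medskip

\noindent \textbf{Step 1:}
With $K_\theta$ as in~\eqref{Eslice}, let $\mu_\theta$ be the measure
given by Theorem~\ref{Texp} for $\xi = \mathbf{1}_{K_\theta}$:
\[
\Phi_\theta(\lambda) := 1 + \int \frac{d\mu_\theta(r)}{r - \lambda} =
\exp \int_{K_\theta} \frac{dr}{r-\lambda}.
\]
The right side is analytic off $K_\theta$, and positive on $\R \setminus
K_\theta$. So $\mu_\theta$ is supported on $K_\theta$, and its mass is
the length of $K_\theta$. The moments of $\mu_\theta$ are polynomials in
those of $\mathbf{1}_{K_\theta}$. Hence $\mu_\theta$ depends measurably
on $\theta$.

On $\cH := L^2(d\mu_\theta(r)\, d\theta/2\pi)$, let $U$ and $A$ be
multiplication by $e^{i\theta}$ and by $r$. Define $V : \cH \to L^2(\T)$
and $R \geq 0$ by
\[
(Vf)(\theta) := \int f(\theta,r)\,d\mu_\theta(r), \qquad R := A + V^*PV.
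\]
Then $VU = zV$, and so $U^nRU^{-n} = A + V^* z^n P \bar{z}^n V$. It
follows that $(U,R)$ is a monotone pair, that $R - URU^*$ has rank at
most one, and that $R_k = A + kV^*V$.

Thus $UR_k$ is the direct integral of the normal operators $e^{i\theta}(r
+ k\ip{\cdot,1}1)$ on $L^2(\mu_\theta)$. For $\lambda \in \R \setminus
K_\theta$, the rank-one perturbation $r - \lambda + k \ip{\cdot,1}1$ is
invertible, because
\[
1 + k \int \frac{d\mu_\theta(r)}{r-\lambda} = 1 - k +
k\,\Phi_\theta(\lambda) > 0.
\]
So each of these normal operators has spectrum in $K$, and hence so does
$UR_k$. By Theorem~\ref{Txia}, $\sigma(UR) \subseteq K$. We set $T_K :=
UR \oplus N$, where $N$ is any normal operator with spectrum
$K$.\medskip

\noindent \textbf{Step 2:}
Let $\Pi$ be a closed half-plane containing $W(T_K)$. Then $\Pi \supseteq
\sigma(T_K) = K$. As $P$ commutes with rotations of $\T$, the
construction of $UR$ is compatible with rotations of $K$. So we may
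assume $\Pi = \{ \Re \zeta \leq h_0 \}$.

Fix $h>h_0$. The identity~\eqref{Ereal} holds here too, with $M$ being
multiplication by $h - r\cos\theta$. Put $B := VM^{-1/2}$. Since $\Re
(UR) \leq h$, we have $B^*PcP\,B \leq 1$. By Corollary~\ref{Cexp}, the
operator $BB^*$ is multiplication by
\[
\int \frac{d\mu_\theta(r)}{h - r\cos\theta} = w_\ell(\theta), \qquad
\text{where } \ \ell(\theta) := \int_{K_\theta} \frac{dr}{h -
r\cos\theta}.
\]
By Douglas' lemma, $w_\ell^{1/2} = BC$ for a contraction $C$. Hence
$A_\ell = C^*B^* PcP\, BC \leq 1$, and Proposition~\ref{Pweight} gives
$I_K(0,h) = \int_0^{2\pi} \ell\,d\theta \leq 2\pi^2$.

Letting $h \downarrow h_0$, monotone convergence shows that $\Pi$ is
admissible. Thus $\overline{W(T_K)} \supseteq \widehat{K}$, and part~(1)
gives the reverse inclusion. \qed

\subsection{Applications}\label{Sappl}

\begin{proof}[Proof of Corollary~\ref{Cmain}]
(1) The equivalence is immediate from Theorem~\ref{TB}. On a compact set,
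$\nu$ dominates a positive multiple of area. So for a polygon, the
integral $I_K$ diverges logarithmically at the line through any side.
Next, let $K$ be a disc of radius $\rho$ at distance $d \geq \rho/\pi$
from $0$. At every supporting line,
\[
I_K \leq \frac1d \int_{-\rho}^{\rho} \frac{2\sqrt{\rho^2-x^2}}{\rho - x}
\, dx = \frac{2\pi\rho}{d} \leq 2\pi^2.
\]

(2) Take $K = \sigma(T)$, and push a supporting half-plane outwards by
$\varepsilon > \nu(K)/(2\pi^2)$. The result has $I_K \leq
\nu(K)/\varepsilon$, so it is admissible. This proves the bound.

For sharpness, let $K = [-1,0] + i[1,L]$, and let $h := \max\sigma(\Re
T_K) \geq 0$. By Theorem~\ref{TB}(2),
\[
2\pi^2 \geq I_K(0,h) \geq \frac{\nu(K)}{h+1}.
\]
So $\overline{W(T_K)}$ contains a point at distance at least $h \geq
\nu(K)/(2\pi^2) - 1$ from $K$. Finally, $\nu(K) \to \infty$ as $L \to
\infty$.
\end{proof}

\begin{proof}[Proof for Example~\ref{Ehalf}]
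Let $K$ be the left half-disc. If $\cos\theta \leq 0$, then $K_\theta =
[0,1]$ and $\Phi_\theta(\lambda) = 1 - 1/\lambda$, so $\mu_\theta =
\delta_0$. Otherwise $\mu_\theta = 0$. Thus $T$ is the operator $UR$ of
Section~\ref{Stight}. Here $R_k = k$, so $\sigma(T) = K$ by
Theorem~\ref{Txia}.

By Theorem~\ref{TB}, for $h>0$ we have $\Re T \leq h$ if and only if
$I_K(0,h) \leq 2\pi^2$. With $b = 1/h$,
\[
I_K(0,h) = \int_{-\pi/2}^{\pi/2} \frac{\log(1 + b\cos t)}{\cos t}\,dt.
\]
The $b$-derivative of this integral is $2\arccos(b)/\sqrt{1-b^2}$ for
$b<1$, and $2\arccosh(b)/\sqrt{b^2-1}$ for $b>1$. Hence $I_K(0,h) =
\pi^2/4 + \arccosh^2 b$ for $b \geq 1$. This equals $2\pi^2$ at $b =
\cosh(\pi\sqrt7/2)$.
\end{proof}

\section{Sectors and $p$-hyponormal operators}\label{Ssector}

Here we prove Theorem~\ref{TC}, and deduce Theorem~\ref{TA}. Put $a :=
1/(2p) \in (1/2,1)$, so that $\psi = \pi(1-a)$. Define
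\[
\alpha := e^{i\omega/2}, \qquad m := \frac{\sin\psi}{\sin(\omega+\psi)},
\qquad \rho := \frac{\sin\omega}{\sin(\omega+\psi)}, \qquad \beta :=
\alpha - m\bar{\alpha}.
\]
One checks that $e^{i\omega} - m = \rho e^{i(\omega+\psi)}$. Thus the
circle $\Gamma := \{ |\zeta - m| = \rho \}$ passes through $e^{\pm
i\omega}$, and
\begin{equation}\label{Ebeta}
|\beta| = \rho, \qquad \rho^2 \bar\alpha^2 - \beta^2 = -2i \rho^2
\sin(\omega+\psi) \, e^{i\psi}.
\end{equation}
If $\omega \leq \psi$, then $\rho/m = \sin\omega'$, so $\Sigma_{\omega'}$
is the smallest closed sector containing $\Gamma$.

\subsection{Proof of Theorem~\ref{TC}(1)}

We need to know how a positive commutator behaves under fractional
powers.

\begin{lemma}\label{Lpower}
Let $X,R \geq 0$ and $0<a<1$. If $\Im(XR) \geq 0$, then $\Im(e^{-i\pi a}
XR^a) \leq 0$.
\end{lemma}

\begin{proof}
Let $s,\varepsilon>0$ and $Y := R + i\varepsilon - s$. Then $\Im(XY) =
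\Im(XR) + \varepsilon X \geq 0$. Hence $(Y^{-1})^* X = (Y^{-1})^* (XY)
Y^{-1}$ has nonnegative imaginary part. Taking adjoints, $\Im(XY^{-1})
\leq 0$.

For $\Im\zeta>0$, the usual integral for fractional powers gives
\[
e^{-i\pi a}\zeta^a = (-\zeta)^a = \frac{\sin\pi a}{\pi} \int_0^\infty
\left( \frac1s + \frac{1}{\zeta - s} \right) s^a\,ds.
\]
Substitute $\zeta = R + i\varepsilon$; the integral then converges in
norm. Multiplying on the left by $X$ and taking imaginary parts, we get
$\Im(e^{-i\pi a}X(R+i\varepsilon)^a) \leq 0$. Now let $\varepsilon \to
0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC}(1)]
By Lemma~\ref{Lunitary} and Corollary~\ref{Carc}, we may assume $T =
UR^a$ for a monotone pair with $\sigma(U) \subseteq \{ e^{i\theta} :
|\theta| \leq \omega \}$. We claim that
\begin{equation}\label{Edisc}
(U-m) R^a (U-m)^* \leq \rho^2 R^a.
\end{equation}
The proof will work for every $\omega \in (0,\pi/2)$. As $m$ and $\rho$
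are continuous in $\omega$, we may enlarge $\omega$ slightly and assume
$e^{\pm i\omega} \notin \sigma(U)$.

Let $X \geq 0$ be obtained by applying to $U$ the function
\[
e^{i\theta} \mapsto \frac{\sin((\omega+\theta)/2)}
{\sin((\omega-\theta)/2)}.
\]
Then $Q := \bar\alpha X + \alpha$ is invertible, and
\[
QU = \alpha X + \bar\alpha, \qquad Q(U-m) = \beta X + \bar\beta.
\]
For $B = B^*$ and $\gamma \in \C$, we have the identity
\[
(\gamma X + \bar\gamma) B (\gamma X + \bar\gamma)^* = |\gamma|^2 (XBX +
B) + 2\Re(\gamma^2 XB).
\]
Using it with $\gamma = \bar\alpha, \alpha, \beta$, together
with~\eqref{Ebeta}, we obtain
\begin{align*}
Q (R - URU^*) Q^* &= 4 \sin\omega \, \Im(XR),\\
Q \big( \rho^2 R^a - (U-m)R^a(U-m)^* \big) Q^* &= 4\rho^2
\sin(\omega+\psi) \, \Im(e^{i\psi} XR^a).
\end{align*}
The first line shows that $\Im(XR) \geq 0$. Since $e^{i\psi} = -e^{-i\pi
a}$, Lemma~\ref{Lpower} shows that the second line is nonnegative. This
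proves~\eqref{Edisc}.

Now for every $f \in \cH$,
\[
|\ip{Tf,f} - m\ip{R^af,f}| \leq \|R^{a/2}f\| \, \|R^{a/2}(U-m)^*f\| \leq
\rho \ip{R^af,f}.
\]
So $\ip{Tf,f}$ is a nonnegative multiple of a point of the closed disc
bounded by $\Gamma$. For $\omega \leq \psi$, this disc lies in
$\Sigma_{\omega'}$.
\end{proof}

\subsection{Tightness: proof of Theorem~\ref{TC}(2),(3)}

One construction serves for both parts.\medskip

\noindent \textbf{Step 1:} \textit{(The operator.)}
The function
\[
u(q) := \frac{\alpha e^q + \bar\alpha}{\bar\alpha e^q + \alpha}
\]
is analytic near the strip $0 \leq \Im q \leq \pi$. It satisfies $|u|<1$
inside the strip, and maps $\R$ onto the arc $\{ e^{i\theta} : |\theta| <
\omega \}$. On $L^2(\R,dq)$, let $U$ be multiplication by $u$. Consider
the unbounded self-adjoint operators $D := -i\,d/dq$ and $S := e^{-\pi
D}$, and put
\[
R := (1+S^2)^{-1} = (1+e^{-2\pi D})^{-1}, \qquad T := UR^a.
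\]

By the Paley--Wiener theorem, $\dom S$ consists of the boundary values on
$\R$ of the Hardy space $H^2$ of the strip, and $Sf = f(\cdot + i\pi)$.
So $U$ maps $\dom S$ into itself, and $\|SUf\| \leq \|Sf\|$. Now
\[
\ip{Rg,g} = \sup_{f \in \dom S} \big( 2\Re\ip{g,f} - \|f\|^2 - \|Sf\|^2
\big).
\]
Restricting the supremum to vectors of the form $Uf$ gives $\ip{Rg,g}
\geq \ip{RU^*g,U^*g}$. Thus $(U,R)$ is a monotone pair, and $T$ is
$p$-hyponormal.

The operators $T$ and $R^{a/2}UR^{a/2}$ have the same nonzero spectrum,
and the latter has numerical range in $\Sigma_\omega$. Hence $\sigma(T)
\subseteq \Sigma_\omega$.\medskip

\noindent \textbf{Step 2:} \textit{(Test vectors.)}
Let $\mathcal{C}$ be the closed convex cone generated by $W(T)$. We claim
that $u(q_0 + i\pi a) \in \mathcal{C}$ for all $q_0 \in \R$.

For $N,t>0$, put
\[
g(q) := e^{-N(q-q_0)^2}, \qquad f(q) := g(q+i\pi a), \qquad f_t(q) :=
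e^{-itq}f(q).
\]
Since $e^{itq}De^{-itq} = D-t$, dominated convergence gives
\[
e^{2\pi a t}\ip{Tf_t,f_t} = \ip{U(e^{-2\pi t} + e^{-2\pi D})^{-a}f,f} \
\longrightarrow \ \ip{Ue^{2\pi aD}f,f} \qquad (t \to \infty).
\]
For real $q$, both $(e^{2\pi aD}f)(q)$ and $\overline{f(q)}$ equal
$g(q-i\pi a)$. As $a<1$, we may shift the contour inside the strip to get
\[
\ip{Ue^{2\pi aD}f,f} = \int_\R u(q)\, g(q-i\pi a)^2\,dq = \int_\R
u(q+i\pi a)\, g(q)^2\,dq.
\]
So the last integral lies in $\mathcal{C}$. Divide by $\int_\R g^2$ and
let $N \to \infty$ to obtain the claim.\medskip

\noindent \textbf{Step 3:} \textit{(Geometry.)}
Let $x := e^{q_0+i\pi a}$. By~\eqref{Ebeta},
\[
|\bar\alpha x + \alpha|^2 \big( \rho^2 - |u(q_0+i\pi a) - m|^2 \big) =
4\rho^2\sin(\omega+\psi) \, \Im(e^{i\psi}x) = 0.
\]
So the curve $q_0 \mapsto u(q_0+i\pi a)$ runs along $\Gamma$, inside the
open unit disc, from $e^{-i\omega}$ to $e^{i\omega}$. Thus $\mathcal{C}$
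contains every point of $\Gamma$ in the closed unit disc.

If $\omega<\psi$, the two tangents from $0$ touch $\Gamma$ at points of
squared modulus
\[
m^2 - \rho^2 = \frac{\sin(\psi-\omega)}{\sin(\psi+\omega)} < 1.
\]
If $\omega = \psi$, then $\Gamma$ is tangent to the imaginary axis at
$0$. In both cases $e^{\pm i\omega'} \in \mathcal{C}$, which proves
part~(2).

If $\omega > \psi$, then $-1 < m - \rho < 0$. So $\mathcal{C}$ contains
$-1$ and $e^{\pm i\omega}$, whence $\mathcal{C} = \C$. As $W(T)$ is
convex, $0$ is interior to it, and so to a triangle with vertices in
$W(T)$. Now consider $T_\varepsilon := U(R+\varepsilon)^a$ for
$\varepsilon>0$. These operators are invertible and $p$-hyponormal, and
have spectrum in $\Sigma_\omega$ as in Step~1. They converge to $T$ in
norm, so $0$ is interior to $W(T_\varepsilon)$ for small $\varepsilon$.
This proves part~(3). \qed

\subsection{Proof of Theorem~\ref{TA}}

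Given $p<1$, choose $p'$ with $\max(p,\frac12) < p' < 1$. Apply
Theorem~\ref{TC}(3) with exponent $p'$, and with $\omega < \pi/2$ close
to $\pi/2$. The resulting operator $T$ is $p$-hyponormal. Its spectrum
lies in $\Sigma_\omega \setminus \{0\}$, and $0$ is interior to $W(T)$.

In particular $\Re T \not\geq 0$, so properties (1) and~(2) of
Question~\ref{Q} fail. If~(3) held, we would have $\|(T+t)f\|^2 \geq
t^2\|f\|^2$ for all $t>0$. Expanding and letting $t \to \infty$ would
give $\Re T \geq 0$. So~(3) fails as well.

For $p \geq 1$, every $p$-hyponormal operator is hyponormal, and all
three properties hold by~\cite{Putnam,Stampfli}. \qed

\section{Convexoidity for small exponents forces normality}\label{Srigid}

Theorem~\ref{TD} follows from a commutation criterion that does not
involve hyponormality.

\begin{prop}\label{Pcommute}
Let $U$ be unitary with $\sigma(U) \neq \T$, and let $R \geq 0$. If
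$\Re(UR^a) \geq 0$ for an unbounded set of $a>0$, then $UR=RU$.
\end{prop}

\begin{proof}
Fix $0 \leq b < b'$, and unit vectors $x \in \ran E_R([0,b])$ and $y \in
\ran E_R([b',\infty))$. For $a$ in the given set, put $M := UR^a + R^aU^*
\geq 0$. Let $y_a := R^{-a}y$, computed in $\ran E_R([b',\infty))$. Then
\[
\ip{My_a,x} = \ip{Uy,x} + \ip{U^*y_a,R^ax}, \qquad \ip{Mx,x} \leq 2b^a,
\qquad \ip{My_a,y_a} \leq 2(b')^{-a}.
\]
By Cauchy--Schwarz for the form $\ip{M\cdot,\cdot}$,
\[
|\ip{Uy,x}| \leq (b/b')^a + 2(b/b')^{a/2}.
\]
Letting $a \to \infty$ gives $\ip{Uy,x} = 0$. Hence $U$ leaves $\ran
E_R((b,\infty))$ invariant, for every $b \geq 0$. By Runge's theorem,
$U^* = U^{-1}$ is a norm limit of polynomials in $U$. So these subspaces
reduce $U$, and $UR = RU$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TD}]
Let $(U,R)$ be the pair built from $S$, with exponent $1$, in the proof
of Lemma~\ref{Lunitary}. For every $p>0$, the operator $UR^{1/(2p)}$
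equals $V|S|^{1/p}$ up to a zero summand. By Corollary~\ref{Carc}, we may
assume $\Re U \geq 0$. Then $R^{a/2}UR^{a/2}$, and hence $UR^a$, has
spectrum in the closed right half-plane for all $a>0$.

So if $V|S|^{1/p}$ is convexoid, then $\Re(UR^{1/(2p)}) \geq 0$. Now
Proposition~\ref{Pcommute} gives $UR=RU$, and thus $S$ is normal.
\end{proof}

\begin{remark}
Some hypothesis on the spectrum is needed in Theorem~\ref{TD}. If $S$ is
the unilateral shift, then $V|S|^{1/p} = S$ is convexoid for every $p$.
\end{remark}

\appendix
\section{Standard facts and routine proofs}\label{App}

\subsection{Two classical results}

Douglas' lemma~\cite{Douglas} states that if $BB^* \leq B_1B_1^*$, then
$B = B_1C$ for some contraction $C$. We also use the exponential
representation of Herglotz functions.

\begin{theorem}[see \cite{AD}]\label{Texp}
The identity
\[
\Phi(\lambda) := 1 + \int \frac{d\mu(r)}{r-\lambda} = \exp \int
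\frac{\xi(r)\,dr}{r-\lambda}, \qquad \lambda \in \C \setminus \R,
\]
defines a bijection between compactly supported finite positive measures
$\mu$ on $\R$, and compactly supported measurable functions $0 \leq \xi
\leq 1$ (up to null sets). Moreover, $\xi(r) = \frac1\pi \arg \Phi(r+i0)$
a.e.
\end{theorem}

\begin{corollary}\label{Cexp}
Suppose $\mu$ and $\xi$ are related as above, and both are supported on a
compact set $F$ on which $h - xr>0$. Then
\[
\int \frac{d\mu(r)}{h-xr} = \int_0^{\ell} e^{-tx}\,dt, \qquad
\text{where } \ \ell := \int \frac{\xi(r)\,dr}{h-xr}.
\]
\end{corollary}

\begin{proof}
The identity in Theorem~\ref{Texp} extends by continuity to $\lambda \in
\R \setminus F$. If $x \neq 0$, take $\lambda = h/x$ to get $1 - x\int
(h-xr)^{-1} d\mu(r) = e^{-x\ell}$, as required. If $x=0$, the assertion
is that $\mu(\R) = \int \xi\,dr$. This follows by comparing coefficients
of $1/\lambda$ at infinity.
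\end{proof}

\subsection{Proof of Lemma~\ref{Lunitary}}

Let $T = V|T|$ be the polar decomposition. If $T$ is invertible, take $U
= V$ and $R = |T|^{2p}$. Otherwise $0 \in \sigma(T)$, and on $\cH \oplus
\cH$ we take
\[
U := \begin{pmatrix} V & 1 - VV^* \\ 1 - V^*V & V^* \end{pmatrix}, \qquad
R := |T|^{2p} \oplus 0.
\]
Then $U$ is unitary, and $UR^a = V|T|^{2pa} \oplus 0$ for all $a>0$.
Finally, $URU^* = |T^*|^{2p} \oplus 0 \leq R$. \qed

\end{document}
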